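\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathbb R^N_+}
\newcommand{\Ls}{\mathcal L_s}
\newcommand{\e}{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[The fractional Hamilton--Jacobi equation in a half-space]
{On the fractional Hamilton--Jacobi equation in a half-space:
symmetry and classification of all solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all classical solutions of the problem
$$
(P)\left\{\begin{array}{rcll}
(-\Delta)^s u&=&|\nabla u|^p&\text{in }\Hs,\\
u&=&0&\text{in }\R^N\setminus\Hs,
\end{array}\right.
$$
for $N\ge1$, $\frac12<s<1$ and every $p>1$. We impose no sign condition, and no growth condition beyond the integrability that defines the operator.

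Every solution depends only on $x_N$. The nontrivial solutions are positive if $p<\frac{s}{1-s}$, do not exist if $p=\frac{s}{1-s}$, and are negative if $p>\frac{s}{1-s}$. Apart from an explicit homogeneous solution, they are unique up to scaling. The last two regimes do not occur for the Laplacian. As an application we obtain universal boundary estimates in bounded domains.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

The diffusive Hamilton--Jacobi equation
$$u_t-\Delta u=|\nabla u|^p$$
arises in stochastic control and as a deterministic version of the growth model of Kardar, Parisi and Zhang \cite{KPZ}. Under Dirichlet conditions its gradient may become unbounded at the boundary. A rescaling near such a point leads to the problem
\begin{equation}\label{local}
-\Delta u=|\nabla u|^p\ \text{ in }\Hs=\{x_N>0\},\qquad u=0\ \text{ on }\partial\Hs .
\end{equation}
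Porretta and V\'eron \cite{PV} proved that, for $1<p\le2$, the solutions of \eqref{local} that are bounded above depend only on $x_N$. Filippucci, Pucci and Souplet \cite{FPS} proved this for all solutions when $p>2$, and deduced the profile of gradient blow-up. Chabi and Souplet \cite{CS} treat the parabolic version. The basic tool in this theory is the local Bernstein estimate of Lions \cite{L}.

For fractional diffusion there are Lipschitz estimates \cite{BLT}, Liouville theorems in the whole space \cite{BQT}, and large solutions in bounded domains \cite{DQT}. The evolution problem in a bounded domain is solved for short times, when $p<\frac s{1-s}$, in \cite{QR,APPS}. For a half-space classification in a singular equation without gradient term, see \cite{GZ}. To our knowledge, the counterpart of \cite{PV,FPS} has not been obtained for any $s<1$.

The purpose of this paper is to obtain it for $\frac12<s<1$. We study
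\begin{equation}\label{P}
\left\{\begin{array}{rcll}
(-\Delta)^s u&=&|\nabla u|^p&\text{in }\Hs,\\
u&=&0&\text{in }\R^N\setminus\Hs,
\end{array}\right.
\end{equation}
where, throughout, $N\ge1$, $\frac12<s<1$ and $p>1$. The operator has symbol $|\xi|^{2s}$ and is given by
$$
(-\Delta)^su(x)=c_{N,s}\,\mathrm{P.V.}\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy .
$$
Solutions are continuous in $\R^N$, of class $C^2$ in $\Hs$, and integrable against $(1+|y|)^{-N-2s}$. Replacing $u$ by $-u$ covers the equation with absorption.

Our first result is the following.

\begin{Theorem}\label{sym}
Every solution of \eqref{P} depends only on $x_N$.
\end{Theorem}

For $s=1$, symmetry reduces the problem to an elementary differential equation, whose solutions are all nonnegative. For $s<1$ the reduced equation is still nonlocal, and the answer is different. Put
$$
\beta=\frac{p-2s}{p-1},\qquad u_\lambda(x)=\lambda^{-\beta}u(\lambda x)\quad(\lambda>0).
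$$
Since $2s-\beta=p(1-\beta)$, the map $u\mapsto u_\lambda$ preserves \eqref{P}. Note that $\beta<1$, and that $\beta-s$ has the sign of $p-\frac s{1-s}$. For $0<\gamma<2s$ one has
\begin{equation}\label{powers}
(-\Delta)^s(x_N)_+^\gamma=\Lambda(\gamma)\,x_N^{\gamma-2s}\ \text{ in }\Hs,\qquad
\Lambda(\gamma)=\frac{\Gamma(1+\gamma)\Gamma(2s-\gamma)\sin(\pi(s-\gamma))}{\pi}.
\end{equation}
We will only use that $\Lambda(\gamma)$ has the sign of $s-\gamma$; see \cite{BBC}. For $p>2s$, problem \eqref{P} therefore has the homogeneous solution
$$
U^*(x)=\kappa\,(x_N)_+^\beta,\qquad
\kappa=\operatorname{sgn}(s-\beta)\Big(\frac{|\Lambda(\beta)|}{\beta^p}\Big)^{\frac1{p-1}} .
$$

\begin{Theorem}\label{class}
The solutions of \eqref{P} are the following.
\begin{enumerate}
\item[(I)] Let $1<p<\frac s{1-s}$. There is exactly one solution $U$ with $U/x_N^s\to1$ as $x_N\to0^+$, and it is strictly increasing in $x_N>0$. The solutions are $0$, the functions $U_\lambda$ and, if $p>2s$, the function $U^*$.

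The profile $U$ is bounded if $p<2s$ and unbounded if $p=2s$. If $p>2s$, then $U/U^*\to1$ as $x_N\to\infty$.
\item[(II)] Let $p=\frac s{1-s}$. The only solution is $0$.
\item[(III)] Let $p>\frac s{1-s}$. There is exactly one solution $V$ with $V/x_N^s\to-1$ as $x_N\to\infty$, and it is strictly decreasing in $x_N>0$. The solutions are $0$, the functions $V_\lambda$, and $U^*$. Moreover $V/U^*\to1$ as $x_N\to0^+$.
\end{enumerate}
\end{Theorem}

As in \cite{FPS}, the classification gives information in bounded domains. We write $\delta(x)=\operatorname{dist}(x,\R^N\setminus\Omega)$, $\nu=\nabla\delta$ near $\partial\Omega$, and $\kappa^\pm=\max\{\pm\kappa,0\}$.

\begin{Theorem}\label{dom}
Let $p>2s$, let $\Omega$ be a bounded $C^2$ domain, and let $f\in C^2(\Omega)$. Assume that $u\in C(\R^N)\cap C^2(\Omega)$ satisfies
$$
(-\Delta)^su=|\nabla u|^p+f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^N\setminus\Omega,
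$$
and that $\|u\|_\infty+\|f\|_\infty+\|\nabla f\|_\infty\le M$.
\begin{enumerate}
\item For each $\e>0$ there is $\delta_0=\delta_0(\e,M,\Omega,s,p)>0$ such that, where $0<\delta<\delta_0$,
$$
-\kappa^--\e\le\frac{u}{\delta^\beta}\le\kappa^++\e,\qquad
|\nabla u-(\partial_\nu u)\nu|\le\e\,\delta^{\beta-1}.
$$
If $p\le\frac s{1-s}$, then also $-\e\le\delta^{1-\beta}\partial_\nu u\le\beta\kappa+\e$ there.
\item If $p>\frac s{1-s}$, $f\le0$ and $f\not\equiv0$, then $u/\delta^\beta\to\kappa$ and $\delta^{1-\beta}\partial_\nu u\to\beta\kappa$ as $\delta\to0$.
\end{enumerate}
\end{Theorem}

In the second case the usual behavior $\delta^s$ is replaced by a law whose coefficient depends neither on $f$ nor on $\Omega$.

We now comment on the proofs. Comparing a solution with its horizontal translates is the strategy of \cite{PV,FPS}. The first obstacle is that a nonlocal gradient estimate contains a tail, over which we have no uniform control at the outset. We show that the tail enters only with the power $1/p$, which allows us to absorb it. Here the Hessian term of Bernstein's method is replaced by the carr\'e du champ of $\nabla u$, in the spirit of \cite{CV,CDV}. In dimension one, uniqueness follows from a Kato type inequality for derivatives in case (I), and from a comparison of tails in case (III). We do not treat $s\le\frac12$, nor solutions that are discontinuous at the boundary.

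Section \ref{s2} fixes the notation and recalls some linear facts. Section \ref{s3} contains the gradient estimate and the universal bounds, and Section \ref{s4} the proof of Theorem \ref{sym}. Part (II) of Theorem \ref{class} is proved in Section \ref{s5}, and parts (I) and (III) in Section \ref{s6}. The last section deals with bounded domains.

\section{Preliminaries and the class of solutions}\label{s2}

We abbreviate $L=(-\Delta)^s$ and define the tail
$$
T_w(x,R)=\int_{\R^N}\frac{|w(y)|}{(R+|y-x|)^{N+2s}}\,dy .
$$
Let $\Ls$ be the space of functions with $T_w(0,1)<\infty$. By the triangle inequality,
\begin{equation}\label{tail}
T_w(x',r)\le C\,(R/r)^{N+2s}\,T_w(x,R)\qquad\text{if }|x-x'|\le2R,\ \ 0<r\le2R.
\end{equation}

\begin{Definition}
A \emph{solution} of \eqref{P} is a function $u\in C(\R^N)\cap\Ls\cap C^2(\Hs)$ that satisfies \eqref{P} pointwise.
\end{Definition}

We use the following interior estimates; see \cite{FR}.

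\begin{Theorem}\label{int}
Let $w\in\Ls\cap L^\infty(B_1)$ satisfy $Lw=g$ in $B_1$, and put $A=\|w\|_{L^\infty(B_1)}+T_w(0,1)$. Then
$$
\|w\|_{C^\sigma(B_{1/2})}\le C\big(A+\|g\|_{L^\infty(B_1)}\big),\qquad
\|w\|_{C^{2s+\alpha}(B_{1/2})}\le C\big(A+\|g\|_{C^\alpha(B_1)}\big),
$$
for $1<\sigma<2s$, and for $\alpha>0$ with $\alpha,\,2s+\alpha\notin\mathbb N$.
\end{Theorem}

We will also work with the nonlinearities
$$
h_\omega(\tau)=\frac{\tau^p}{1+\omega\tau^p},\qquad\omega\ge0,
$$
which satisfy $0\le\tau h_\omega'(\tau)\le p\,h_\omega(\tau)$. The scaling $u\mapsto u_\lambda$ only changes the value of $\omega$.

Consider a solution $u\in\Ls$ of $Lu=h_\omega(|\nabla u|)+f$ that is locally $C^1$, with $f\in C^2$. Each application of Theorem \ref{int} gains $2s-1$ derivatives, and the map $\xi\mapsto h_\omega(|\xi|)$ has a locally H\"older gradient. Hence $u\in C^{1+2s+\alpha}_{loc}$ for some $\alpha>0$. In the same way, bounds on the tail and local bounds on $u,\nabla u,f,\nabla f$ give local $C^{2,\alpha}$ bounds independent of $\omega$.

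We also need the following classical facts; see \cite{La,FR}. If $w\in C(\R^N)\cap\Ls$ and $Lw\ge0$ in $B_r$, then
\begin{equation}\label{poisson}
w(x)\ge c\int_{|y|>r}\Big(\frac{r^2-|x|^2}{|y|^2-r^2}\Big)^s\frac{w(y)}{|x-y|^N}\,dy,\qquad x\in B_r,
\end{equation}
with $c=c(N,s)$, and equality holds if $Lw=0$ in $B_r$. For the interval $(0,b)$ and a function vanishing on $(-\infty,0]$, this reads
\begin{equation}\label{poisson1}
w(x)\ge c\,x^s(b-x)^s\int_b^\infty\frac{w(\xi)\,d\xi}{\xi^s(\xi-b)^s(\xi-x)},\qquad0<x<b .
\end{equation}
On functions of $x_N$ alone, $L$ acts as the one-dimensional operator. The Green function of the half-line is \cite{Ray}
\begin{equation}\label{green}
G(x,\xi)=\frac1{\Gamma(s)^2}\int_0^{\min\{x,\xi\}}(x-t)^{s-1}(\xi-t)^{s-1}\,dt .
\end{equation}
By the \emph{maximum principle} we mean the following observation: if $w\le0$ on some open set, then $Lw>0$ at any point where $w$ is of class $C^2$ and has a positive global maximum.

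\begin{Lemma}\label{harnack}
Let $w\in C(\R^N)\cap\Ls$ be nonnegative, with $Lw\ge0$ in $B_R(x)$. Then $T_w(x,R)\le CR^{-2s}w(x)$.
\end{Lemma}

\begin{proof}
By \eqref{poisson},
$$w(x)\ge c\,r^{2s}\int_{|y-x|>r}w(y)|y-x|^{-N-2s}dy\qquad\text{for }r<R.$$
The choice $r=R/2$ controls the exterior of $B_{R/2}(x)$. The same inequality gives $\int_{r<|y-x|<2r}w\le Cr^Nw(x)$, which we sum over $r=2^{-j}R$, $j\ge1$.
\end{proof}

Finally we recall an iteration lemma from \cite[Chapter V]{G}.

\begin{Lemma}\label{iter}
Let $M\ge0$ be bounded on $[a,a+1]$. Assume that $M(\rho)\le\frac12M(\rho')+A(\rho'-\rho)^{-k}$ whenever $a\le\rho<\rho'\le a+1$. Then $M(a)\le C(k)A$.
\end{Lemma}

\section{Gradient estimates and universal bounds}\label{s3}

\begin{Proposition}\label{bern}
Let $u\in\Ls\cap C^2(B_R(x_0))$ and $f\in C^2(B_R(x_0))$ satisfy $Lu=h_\omega(|\nabla u|)+f$ in $B_R(x_0)$. Put
$$\Theta=T_u(x_0,R)+\|f\|_\infty+R\|\nabla f\|_\infty .$$
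Then, with $C=C(N,s,p)$,
\begin{equation}\label{b1}
|\nabla u(x_0)|\le CR^{2s-1}\Theta .
\end{equation}
If $\omega=0$, then also
\begin{equation}\label{b2}
|\nabla u(x_0)|^p\le C\,\Theta .
\end{equation}
\end{Proposition}

\begin{proof}
Both estimates are invariant under translation and scaling. Take $x_0=0$ and write $h=h_\omega$.

\textbf{First step.} Let $R=1$, $g=|\nabla u(0)|>0$ and $K=2^{N+2}$. Assume in addition that $|\nabla u|\le Kg$ in $B_1$. We claim that $g+h(g)\le C\Theta$.

Take $\chi\in C_c^\infty(B_1)$ and $\zeta\in C^\infty_c(B_{1/2})$ with values in $[0,1]$, such that $\chi=1$ in $B_{3/4}$ and $\zeta(0)=1$. Put $X=\chi\nabla u=\nabla(\chi u)-u\nabla\chi$. The functions $(1-\chi)u$ and $u\nabla\chi$ vanish in $B_{3/4}$. So $\nabla L((1-\chi)u)$ and $L(u\nabla\chi)$ are bounded by $C\Theta$ in $B_{1/2}$, and therefore
\begin{equation}\label{LX}
\big|LX-\nabla\big(h(|X|)\big)\big|\le C\Theta\quad\text{in }B_{1/2}.
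\end{equation}

The function $W=\frac12|X|^2+K^2g^2\zeta$ equals $\frac12g^2+K^2g^2$ at the origin, and is at most $\frac12K^2g^2$ outside $B_{1/2}$. It has a global maximum at some $z\in B_{1/2}$, and $m=|X(z)|$ lies in $[g,Kg]$. From $\nabla W(z)=0$ we get $\big|\nabla|X|\big|(z)\le Cm$. Hence, at $z$,
$$\big|X\cdot\nabla\big(h(|X|)\big)\big|\le Cm^2h'(m)\le Cm\,h(m).$$
Define
$$D=\int_{\R^N}\frac{|X(z)-X(y)|^2}{|z-y|^{N+2s}}\,dy .$$
At the point $z$ we have $0\le LW=X\cdot LX-\frac12c_{N,s}D+K^2g^2L\zeta$. Together with \eqref{LX} this gives
\begin{equation}\label{D}
D\le Cm\,\big(h(m)+m+\Theta\big).
\end{equation}

Next we bound $Lu(z)$ in terms of $D$. For $|y|<\frac14$,
$$u(z)-u(z+y)+X(z)\cdot y=\int_0^1\big(X(z)-X(z+ty)\big)\cdot y\,dt .$$
After the change of variable $ty\mapsto y$, the Cauchy--Schwarz inequality yields
$$
\Big|\mathrm{P.V.}\int_{|y|<\frac14}\frac{u(z)-u(z+y)}{|y|^{N+2s}}\,dy\Big|
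\le\frac1{2s}\int_{|y|<\frac14}\frac{|X(z)-X(z+y)|}{|y|^{N+2s-1}}\,dy\le CD^{1/2}.
$$
The rest of the integral defining $Lu(z)$ is bounded by $C(|u(z)|+\Theta)$. Moreover $|u(z)|\le C(m+\Theta)$, because $u$ is $Kg$-Lipschitz in $B_1$ and $\int_{B_1}|u|\le C\Theta$. The equation now gives $h(m)\le C(D^{1/2}+m+\Theta)$. By \eqref{D} and Young's inequality,
\begin{equation}\label{hm}
h(m)\le C(m+\Theta),\qquad D^{1/2}\le C(m+\Theta).
\end{equation}

Finally, let $\eta_r$ be a standard mollifier supported in $B_r(z)$, with $r\le\frac14$. Integrating by parts,
$$
m\le\Big|\int\eta_r\nabla u\Big|+\int\eta_r|X-X(z)|\le Cr^{-N-1}\Theta+Cr^sD^{1/2}.
$$
For a small universal $r$, this and \eqref{hm} give $m+h(m)\le C\Theta$. The claim follows, since $g\le m$.

\textbf{Second step.} In general, take $R=2$ and assume $\nabla u(0)\neq0$. Let $x_1$ maximize $(1-|x|)^{N+2}|\nabla u(x)|$ in $\overline B_1$, and put $\rho=(1-|x_1|)/2$. Then $|\nabla u|\le K|\nabla u(x_1)|$ in $B_\rho(x_1)$. The first step, rescaled to this ball, and \eqref{tail} give
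$$
|\nabla u(x_1)|\le C\rho^{-N-1}\Theta,\qquad\text{and}\qquad
|\nabla u(x_1)|^p\le C\rho^{-N-2s}\Theta\ \text{ if }\omega=0 .
$$
We conclude because $|\nabla u(0)|\le(2\rho)^{N+2}|\nabla u(x_1)|$.
\end{proof}

The next lemma removes the tail from the estimates.

\begin{Lemma}\label{growth}
Let $w\in C(\R^N)\cap\Ls$ be nonnegative, and assume that
\begin{equation}\label{gr}
\sup_{B_R}w\le A\big(R^\beta+R\,T_w(0,R)^{1/p}\big)\qquad\text{for all }R>0 .
\end{equation}
Then $\sup_{B_R}w\le C(A,N,s,p)\,R^\beta$ for all $R>0$.
\end{Lemma}

\begin{proof}
The hypothesis is invariant under $w\mapsto w_\lambda$, so it suffices to bound $\sup_{B_1}w$. Put $S=\sup_{R\ge1}R^{-1}\sup_{B_R}w$. Since $\beta<1$, \eqref{gr} gives $S\le A(1+T_w(0,1)^{1/p})<\infty$. On the other hand $w(y)\le S(1+|y|)$ and $2s>1$, so $T_w(0,1)\le CS$. Thus $S\le A(1+(CS)^{1/p})$, which bounds $S$.
\end{proof}

\begin{Theorem}\label{univ}
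There is $C=C(N,s,p)$ such that every solution of \eqref{P} satisfies:
\begin{enumerate}
\item $u\ge-CR^\beta$ in $B_R$, for all $R>0$;
\item if $p>2s$, then $|u|\le Cx_N^\beta$ and $|\nabla u|\le Cx_N^{\beta-1}$ in $\Hs$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Let $v=-u$, so that $Lv=-|\nabla v|^p$ in $\Hs$. By scaling and Lemma \ref{growth}, it is enough to prove \eqref{gr} for $w=v^+$ and $R=1$, with a universal constant.

Let $M(\rho)\ge0$ be the maximum of $v$ in $\overline B_\rho(-e_N)$. For $2\le\rho<\rho'\le3$ put $\tau=\rho'-\rho$, $A=M(\rho')$ and
$$
\phi(x)=1+\frac2\pi\arctan\Big(\frac{2(|x+e_N|-\rho)}{\tau}-1\Big)>0 .
$$
Then $\phi\le\frac12$ in $B_\rho(-e_N)$, and $\phi\ge1$ outside $B_{\rho+\tau/2}(-e_N)$. In $\Hs\cap B_3(-e_N)$ we have $|\nabla\phi|\ge c\tau$ and $|L\phi|\le C\tau^{-2}$.

If $v\le A\phi$ in $B_{\rho'}(-e_N)$, then $M(\rho)\le A/2$. Otherwise the maximum of $v-A\phi$ over $\overline B_{\rho'}(-e_N)$ is positive, and is attained at some $z\in\Hs\cap B_{\rho+\tau/2}(-e_N)$. At that point $\nabla v=A\nabla\phi$ and $L(v-A\phi)\ge-C\tau^{-N-2s}T_w(0,1)$. Hence
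$$
(c\tau A)^p\le-Lv(z)\le C\tau^{-2}A+C\tau^{-N-2s}T_w(0,1).
$$
In both cases
$$M(\rho)\le\tfrac12M(\rho')+C\tau^{-k}\big(1+T_w(0,1)^{1/p}\big)$$
for some $k=k(N,s,p)$. Lemma \ref{iter} gives the required bound, since $B_1\subset B_2(-e_N)$.

(2) Now let $M(\rho)=\sup_{B_\rho}|u|$. For $1\le\rho<\rho'\le2$ and $x\in B_\rho\cap\Hs$, \eqref{b2} gives
$$
|\nabla u(x)|^p\le CT_u(x,x_N)\le CM(\rho')\,x_N^{-2s}+C(\rho'-\rho)^{-N-2s}T_u(0,1).
$$
As $2s/p<1$, we can integrate along vertical segments from the boundary. This yields
$$
M(\rho)\le CM(\rho')^{1/p}+C(\rho'-\rho)^{-(N+2s)/p}\,T_u(0,1)^{1/p}.
$$
Young's inequality, Lemma \ref{iter} and scaling show that $|u|$ satisfies \eqref{gr}. Lemma \ref{growth} and horizontal translations give $|u|\le Cx_N^\beta$. Then $T_u(x,x_N)\le Cx_N^{\beta-2s}$, and \eqref{b2} gives the gradient bound.
\end{proof}

For a \emph{nonnegative} solution, Proposition \ref{bern} and Lemma \ref{harnack} give, for every $p>1$,
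\begin{equation}\label{pos}
|\nabla u|\le C\frac u{x_N},\qquad|\nabla u|^p\le C\frac{u}{x_N^{2s}}\qquad\text{in }\Hs .
\end{equation}
By Lemma \ref{harnack}, such a solution is either zero or positive in $\Hs$.

\section{The symmetry result}\label{s4}

We need a maximum principle that allows singular bounds at the boundary and logarithmic growth along it. Its proof uses the interaction with the exterior, which acts like a potential of size $x_N^{-2s}$.

\begin{Proposition}\label{PL}
Let $z\in C(\R^N)\cap\Ls\cap C^2(\Hs)$ vanish outside $\Hs$, and let $Lz\le b(x)|\nabla z|$ in $\Hs$, with $b\ge0$. Assume that there are $0<a\le1\le k$ such that, for all large $R$ and with $\ell=(\log R)^k$,
$$
z\le\ell\,(x_N^{-a}+x_N^{-k})\quad\text{and}\quad x_N^{2s}\,b\le\ell\,(x_N^a+x_N^k)\quad\text{in }B_R\cap\Hs,
$$
and $T_{z^+}(0,R)\le\ell R^{-2s}$. Then $z\le0$.
\end{Proposition}

\begin{proof}
Suppose that $z$ is positive somewhere. The constants below do not depend on $R$. Put $m=N+k/a$ and $\eta=(1-|x|^2/R^2)^m$. For large $R$, the maximum of $\eta z$ in $\overline B_R$ is at least $c>0$, and is attained at some $\bar x\in B_R\cap\Hs$. Set
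$$r=\tfrac12(R-|\bar x|),\qquad d=\bar x_N,\qquad Z=z(\bar x).$$
Then $Z\ge c(R/r)^m$. Comparing with the bound on $z$, separately for $d\ge1$ and $d<1$, we find $d^a\le C\ell\,r/R$. Consequently
\begin{equation}\label{dr}
\frac{d^a+d+d^k}{r}\le C\,\frac{\ell^{k/a}}{R}.
\end{equation}
In particular $2d\le r$ for large $R$.

In $B_r(\bar x)$ the function $\psi=Z\eta(\bar x)/\eta$ touches $z$ from above at $\bar x$. It satisfies $\psi\ge cZ$ and $r|\nabla\psi|+r^2|D^2\psi|\le CZ$ there. Moreover $\psi-z\ge cZ$ in $B_{2d}(\bar x)\setminus\Hs$. Splitting the integral at $\partial B_r(\bar x)$ and using \eqref{tail},
\begin{align*}
Lz(\bar x)&\ge cZd^{-2s}-CZr^{-2s}-C(R/r)^{N+2s}\,\ell R^{-2s}\\
&\ge cZd^{-2s}-C\ell Zr^{-2s},
\end{align*}
where the last step uses $(R/r)^N\le CZ$. On the other hand $Lz(\bar x)\le C\,b(\bar x)Z/r$. Therefore
$$
1\le C\ell\,(d/r)^{2s}+C\ell\,(d^a+d^k)/r .
$$
By \eqref{dr} the right-hand side tends to zero as $R\to\infty$, a contradiction.
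\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
Let $e$ be a horizontal vector with $|e|\le1$, and put $z=u(\cdot+e)-u$. Then
$$Lz\le b|\nabla z|,\qquad b=p\max\{|\nabla u|,|\nabla u(\cdot+e)|\}^{p-1}.$$
It suffices to show that $z\le0$ for every such $e$.

\textbf{The case $p>2s$.} By Theorem \ref{univ}, $|z|\le C\min\{x_N^\beta,x_N^{\beta-1}\}\le C$ and $x_N^{2s}b\le Cx_N$. Proposition \ref{PL} applies with $a=1-\beta$ and $k=1$.

\textbf{The case $p\le2s$.} We first show that $u\ge0$. If $p<2s$, then $\beta<0$, and we let $R\to\infty$ in Theorem \ref{univ}(1). If $p=2s$, that estimate says that $u$ is bounded below. Proposition \ref{PL}, with $b=0$, then applies to $-u-\e(x_N)_+^s$ for each $\e>0$.

We may thus assume $u>0$ in $\Hs$. Put $F=u^{1-1/p}$ and $q=2s/p\in[1,2)$. By \eqref{pos},
\begin{equation}\label{F}
|\nabla F|\le Cx_N^{-q}.
\end{equation}
Join $e_N$ to a point $x\in B_{R+1}\cap\Hs$ by going up to height $R+1$, then horizontally, and then down. For large $R$ this gives
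\begin{equation}\label{Fbound}
F(x)\le\Phi:=C\big(\log R+x_N^{1/2-q}\big).
\end{equation}
Using \eqref{pos} again, in $B_R\cap\Hs$ we have
$$
|z|\le Cx_N^{-q}\,\Phi^{\frac1{p-1}},\qquad
x_N^{2s}b\le Cx_N^q\,\Phi\le C\big(x_N^q\log R+x_N^{1/2}\big).
$$
Finally, by \eqref{tail}, Lemma \ref{harnack} and \eqref{Fbound},
$$
T_z(0,R)\le CT_u(Re_N,R)\le CR^{-2s}u(Re_N)\le CR^{-2s}(\log R)^{\frac p{p-1}} .
$$
Proposition \ref{PL} applies with $a=\frac12$ and $k$ large.
\end{proof}

\section{Sharp bounds and the non existence result}\label{s5}

By Theorem \ref{sym} we may take $N=1$, and we do so in this section and the next. Let $\mathcal S$ be the set of solutions.

If $p>2s$, then $\mathcal S$ is compact for convergence in $C_{loc}(\R)\cap C^2_{loc}(0,\infty)\cap\Ls$. This follows from Theorems \ref{univ} and \ref{int} and dominated convergence.

We will use that $(Lw)'=L(w')$ in $(0,\infty)$ whenever $w$ is locally absolutely continuous in $\R$, $w,w'\in\Ls$, and $w\in C^{1+2s+\alpha}_{loc}(0,\infty)$.

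\begin{Proposition}\label{sharp}
If $p>2s$, every $u\in\mathcal S$ satisfies
$$
u(x)\ge-\kappa^-x^\beta,\qquad u'(x)\le\beta\kappa^+x^{\beta-1}\qquad\text{for }x>0 .
$$
\end{Proposition}

\begin{proof}
Let $I\le0$ be the minimum of $u(1)$ over $\mathcal S$. By scaling, all solutions lie above $Ix_+^\beta$, and a minimizer $u$ touches this function at $x=1$. Hence
$$\beta^p|I|^p=Lu(1)\le I\Lambda(\beta).$$
If $I<0$, this forces $\Lambda(\beta)<0$ and $|I|\le|\kappa|$. So $I\ge-\kappa^-$.

Now let $\beta Q\ge0$ be the maximum of $u'(1)$ over $\mathcal S$. Assume $Q>0$, let $u$ be a maximizer, and put $w=Qx_+^\beta-u$. By scaling $w'\ge0$, and $w'(1)=w''(1)=0$. Using the equation and $\beta-2s=p(\beta-1)$,
\begin{align*}
0\ge L(w')(1)=(Lw)'(1)&=(\beta-2s)Q\Lambda(\beta)-p(\beta-1)(\beta Q)^p\\
&=p(1-\beta)\big(\beta^pQ^p-Q\Lambda(\beta)\big).
\end{align*}
Thus $\Lambda(\beta)>0$ and $Q\le\kappa$.
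\end{proof}

\begin{proof}[Proof of Theorem \ref{class}\,(II)]
Here $p>2s$ and $\kappa=0$. By Proposition \ref{sharp}, every solution is nonnegative and nonincreasing. Since $u(0)=0$, it vanishes.
\end{proof}

\begin{Lemma}\label{mono}
Let $u\in\mathcal S$, $u\not\equiv0$. Then $u'>0$ in $(0,\infty)$ if $\beta<s$, and $u'<0$ in $(0,\infty)$ if $\beta>s$. In the first case, for $x\ge1$ and with $C$ depending on $u$,
\begin{equation}\label{far}
u(x)\le Cx^s,\qquad u'(x)\le Cx^{s-1},\qquad Lu(x)\le Cx^{-s}.
\end{equation}
\end{Lemma}

\begin{proof}
If $\beta>s$, then $u'\le0$ by Proposition \ref{sharp}.

Let $\beta<s$. We have $u\ge0$, by Proposition \ref{sharp} if $p>2s$ and by the proof of Theorem \ref{sym} otherwise. The first bound in \eqref{far} follows from Theorem \ref{univ} or from \eqref{F}. Then \eqref{pos} gives the bounds for $|u'|$ and $Lu$. For $t>0$, the function $z=u-u(\cdot+t)$ is nonpositive on $(-\infty,0]$ and tends to zero at $+\infty$. At a positive maximum the equation would give $Lz=0$, against the maximum principle. Hence $u'\ge0$.

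In both cases $u'\in\Ls$ has constant sign. If $u'(x_0)=0$ for some $x_0>0$, then $L(u')(x_0)=(|u'|^p)'(x_0)=0$. This forces $u'\equiv0$.
\end{proof}

\section{The existence and uniqueness results}\label{s6}

We construct the profiles from problems with the bounded nonlinearity $h_{1/n}$, solved by Schauder's fixed point theorem. These standard devices are used for the evolution problem in \cite{APPS}.

\begin{Lemma}\label{approx}
Let $n\ge2$ and $c_0\in\R$. There are $\sigma\in\R$ and $u\in C(\R)\cap C^2(0,n)$ such that
$$
Lu=h_{1/n}(|u'|)\ \text{ in }(0,n),\qquad u=\sigma x_+^s\ \text{ outside }(0,n),\qquad u\ge\sigma x_+^s .
$$
We may prescribe either $\sigma=c_0$ or $u(1)=c_0$.
\end{Lemma}

\begin{proof}
Let $G_n$ be the Green operator of $(0,n)$, and let $\mathcal K=\{f\in L^1(0,n):0\le f\le n\}$. For $f\in\mathcal K$ put $u_f=\sigma x_+^s+G_nf$, where $\sigma=c_0$ in the first case and $\sigma=c_0-G_nf(1)$ in the second.

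The functions $G_nf$ are nonnegative, continuous in $\R$, zero outside $(0,n)$ and uniformly bounded. By Theorem \ref{int} they form a relatively compact set in $C^1_{loc}(0,n)$. By dominated convergence, $f\mapsto h_{1/n}(|u_f'|)$ is a continuous and compact map of $\mathcal K$ into itself. A fixed point gives $u$, which is $C^2$ in $(0,n)$ by Section \ref{s2}.
\end{proof}

\subsection{The case $p<\frac s{1-s}$. Proof of Theorem \ref{class}\,(I)}

Since $p(1-s)<s$, we can fix $\mu$ such that
$$\max\{\beta,0\}<\mu<s,\qquad\vartheta:=p(1-\mu)<s .$$

\begin{Lemma}\label{small}
There are $\theta,\e_0>0$, independent of $\omega\ge0$, with the following property. Let $u\in C(\R)\cap\Ls\cap C^2(0,4)$ be nonnegative, vanish on $(-\infty,0]$, and solve $Lu=h_\omega(|u'|)$ in $(0,4)$. If $u(1)\le\e_0$, then $u\le\theta x^\mu$ in $(0,2]$.
\end{Lemma}

\begin{proof}
Fix $\theta>0$ with $\theta^{p-1}=\Lambda(\mu)/2$. Lemma \ref{harnack} and \eqref{b1} give $T_u(1,1)\le C\e_0$ and $|u'|\le Cu$ in $[1,2]$. So $u\le C\e_0<\theta$ in $[1,2]$ if $\e_0$ is small.

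Suppose that the maximum of $u-\theta x_+^\mu$ over $(-\infty,2]$ is positive. It is attained at some $x\in(0,1)$, where $L(u-\theta x_+^\mu)\ge-C\e_0$. Since $\mu>\beta$, we have $p(\mu-1)>\mu-2s$. Thus
$$
\theta\Lambda(\mu)x^{\mu-2s}\le\theta^px^{p(\mu-1)}+C\e_0\le(\theta^p+C\e_0)\,x^{\mu-2s}.
$$
This is false for small $\e_0$.
\end{proof}

Let $\mathcal S_0$ be the set of nonzero solutions with $\inf_{x>0}x^{-\beta}u(x)=0$. If $\beta\le0$, then $\mathcal S_0$ contains every nonzero solution, by continuity at the origin.

\begin{Lemma}\label{slope}
For each $u\in\mathcal S_0$ there is $a(u)\in(0,\infty)$ such that $x^{1-s}u'(x)\to s\,a(u)$ as $x\to0^+$.
\end{Lemma}

\begin{proof}
Lemma \ref{small} applies to some $u_\lambda$, so $u\le Cx^\mu$ in $(0,1)$. By \eqref{pos}, $f=(u')^p$ satisfies $f\le Cx^{-\vartheta}$ there. For $x>0$, \eqref{green} gives
$$
w(x):=\int_0^1G(x,\xi)f(\xi)\,d\xi=\frac1{\Gamma(s)^2}\int_0^x(x-t)^{s-1}g(t)\,dt,
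$$
where
$$g(t)=\int_0^{(1-t)_+}\tau^{s-1}f(t+\tau)\,d\tau .$$
The last integrand is at most $C\tau^{s-1-\vartheta}$, so $g$ is bounded and continuous on $[0,\infty)$. Hence $w$, extended by zero, is bounded and continuous, and $w/x^s$ has a limit at $0$.

The function $u-w$ is $s$-harmonic in $(0,1)$. By the equality case of \eqref{poisson1}, $(u-w)/x^s$ also has a limit at $0$. So $u/x^s\to a(u)$, and $a(u)>0$ by \eqref{poisson1} applied to $u$.

With \eqref{far} we get $u\le Cx^s$ in $(0,\infty)$. The functions $v_t=t^{-s}u(t\,\cdot)$ converge to $a(u)x_+^s$ as $t\to0$, and $0\le Lv_t\le Ct^{s-\vartheta}$ in $(\frac12,2)$. By Theorem \ref{int}, $v_t'(1)\to s\,a(u)$.
\end{proof}

The next comparison principle requires no ordering at infinity. It rests on the convexity inequality of \cite{CC}, applied to the difference of the derivatives.

\begin{Proposition}\label{kato}
Let $u_1,u_2$ be nonzero solutions with $u_1'\ge u_2'$ in some interval $(0,x_1)$. Then $u_1'\ge u_2'$ in $(0,\infty)$.
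\end{Proposition}

\begin{proof}
Put $z=u_1-u_2$ and $\zeta=z'$. Let $\Psi$ be smooth and convex, with $\Psi=0$ on $[0,\infty)$ and $\Psi'=-1$ on $(-\infty,-1]$. Set $\Psi_\e(t)=\e\Psi(t/\e)$ and $w=\Psi_\e(\zeta)$. Then $0\le w\le\zeta^-$, and $w$ vanishes on $(-\infty,x_1)$. By convexity,
$$Lw\le\Psi_\e'(\zeta)\,L\zeta=\Psi_\e'(\zeta)\,(Lz)'\quad\text{in }(0,\infty).$$
On $(-\infty,0)$ we have $Lw\le0$, and on $(-1,0)$ we have $Lw\le-c\,T_w(0,1)$.

Take $\phi=\phi_0(\cdot/R)$ with $R\ge1$, where $0\le\phi_0\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. From $\int\phi\,Lw=\int w\,L\phi$ and an integration by parts,
$$
c\,T_w(0,1)\le-\int_0^\infty Lz\,\big(\Psi_\e''(\zeta)\zeta'\phi+\Psi_\e'(\zeta)\phi'\big)\,dx-\int w\,L\phi\,dx .
$$
On $[x_1,2R]$ the equation gives $|Lz|\le C_R|\zeta|$. Also, $|\zeta|\Psi_\e''(\zeta)$ is uniformly bounded and tends to zero pointwise as $\e\to0$. So the term containing $\Psi_\e''$ disappears in the limit. By \eqref{far} and the bound $|L\phi|\le CR^{-2s}(1+|x|/R)^{-1-2s}$,
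$$
c\,T_{\zeta^-}(0,1)\le\int_R^{2R}|Lz|\,|\phi'|\,dx+\int\zeta^-|L\phi|\,dx\le CR^{-s}.
$$
Letting $R\to\infty$ we obtain $\zeta^-=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}\,(I)]
\textbf{First step: existence.} For $n\ge8$, let $u_n,\sigma_n$ be given by Lemma \ref{approx} with $u_n(1)=\e_0$. If $\sigma_n<0$, then $u_n$ would have a positive global maximum, at which $Lu_n=h_{1/n}(0)=0$. Hence $\sigma_n\ge0$ and $u_n\ge0$.

By Lemma \ref{small}, $u_n\le\theta x^\mu$ in $(0,2]$. By Lemma \ref{harnack} and \eqref{b1},
$$T_{u_n}(x,x)\le Cx^{-2s}u_n(x),\qquad|u_n'(x)|\le Cu_n(x)/x\qquad\text{for }0<x\le n/2 .$$
Let $2\le b\le n/4$. Then $u_n\ge c\,u_n(b)$ in $[b,2b]$, and \eqref{poisson1} at $x=1$ gives $u_n(b)\le Cb^s$. Consequently $T_{u_n}(b,b)\le Cb^{-s}$, so the tails are uniformly small.

A subsequence therefore converges in $C_{loc}(\R)\cap C^2_{loc}(0,\infty)\cap\Ls$. The limit is a solution with $u(1)=\e_0$ and $u\le\theta x^\mu$ near $0$, so it belongs to $\mathcal S_0$. Since $a(u_\lambda)=\lambda^{s-\beta}a(u)$, a rescaling gives $U\in\mathcal S_0$ with $a(U)=1$.

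\textbf{Second step: uniqueness in $\mathcal S_0$.} By Lemma \ref{slope} and Proposition \ref{kato}, $a(u_1)>a(u_2)$ implies $u_1\ge u_2$. If $u\in\mathcal S_0$ and $a(u)=\lambda^{s-\beta}$, then $U_{\lambda'}\le u\le U_{\lambda''}$ whenever $\lambda'<\lambda<\lambda''$. So $u=U_\lambda$. This completes the list for $p\le2s$.

If $p<2s$, then $U$ is bounded by \eqref{F}. If $p=2s$ and $U$ were bounded, then $U(2x)-U(x)$ would tend to zero at infinity. It would have a positive maximum, which the equation and the maximum principle exclude.

\textbf{Third step: the homogeneous solution.} Let $p>2s$. The family $U_\lambda$ increases with $\lambda$. By compactness it converges, as $\lambda\to\infty$, to a nonzero solution that is invariant under scaling. By \eqref{powers} the limit is $U^*$, which means that $U/U^*\to1$ at infinity.

Let $u$ be a nonzero solution outside $\mathcal S_0$, so that $u\ge cx^\beta$. The closure of $\{u_\lambda\}$ in $\mathcal S$ is compact and does not contain $0$. Lemma \ref{mono} then gives $\inf_\lambda(u_\lambda)'(1)>0$, that is, $u'\ge cx^{\beta-1}$. As $\beta<s$, for every $\lambda$ we have $u'>(U_\lambda)'$ near $0$. Proposition \ref{kato} gives $u\ge U_\lambda$, and so $u\ge U^*$. The opposite inequality follows from Proposition \ref{sharp}.
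\end{proof}

\subsection{The case $p>\frac s{1-s}$. Proof of Theorem \ref{class}\,(III)}

Now every solution is nonincreasing, and $U^*\le u\le0$. Define
$$A(u)=\limsup_{x\to\infty}\frac{-u(x)}{x^s}\in[0,\infty].$$
If $A(u)<A'<\infty$, the function $-u-A'x_+^s$ is negative for large $x$, and $L(-u-A'x_+^s)\le0$ in $(0,\infty)$. By the maximum principle,
\begin{equation}\label{Abound}
-u\le A(u)\,x_+^s\qquad\text{whenever }A(u)<\infty .
\end{equation}

\begin{Proposition}\label{comp}
If $u_1,u_2\in\mathcal S$ and $A(u_1)<A(u_2)\le\infty$, then $u_2\le u_1$.
\end{Proposition}

\begin{proof}
Write $A_i=A(u_i)$ and fix $A'\in(A_1,A_2)$. Choose $K>2$ so large that
\begin{equation}\label{K}
A_1\int_K^\infty\frac{\xi^s\,d\xi}{(\xi-1)^{1+2s}}<(A'-A_1)\int_1^2\frac{d\xi}{\xi^{1+2s}} .
\end{equation}
Take $R_j\to\infty$ such that $w_j=-R_j^{-s}u_2(R_j\,\cdot)$ satisfies $w_j(1)\to A_2$.

We claim that $w_j\ge A'x^s$ in $[1,K]$ for large $j$. If $A_2=\infty$, this holds because $w_j$ is nondecreasing. If $A_2<\infty$, the function $e_j=A_2x_+^s-w_j$ is nonnegative by \eqref{Abound}. It satisfies $Le_j\ge0$ in $(0,\infty)$ and $e_j(1)\to0$. By Lemma \ref{harnack}, $w_j\to A_2x_+^s$ in $L^1_{loc}$. The convergence is locally uniform because the $w_j$ are monotone, and the claim follows.

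Put $z_j=R_j^{-s}(u_2-u_1)(R_j\,\cdot)$. By \eqref{Abound} and the claim, $z_j\le A_1x_+^s$ in $\R$ and $z_j\le-(A'-A_1)$ in $[1,K]$. Suppose that $u_2>u_1$ somewhere. For large $j$ the maximum of $z_j$ over $(-\infty,K]$ is then positive, and is attained at some $x_j\in(0,1)$. The equation gives $Lz_j(x_j)=0$. However, by \eqref{K},
$$
Lz_j(x_j)\ge-c_{1,s}\int_1^\infty\frac{z_j(\xi)}{(\xi-x_j)^{1+2s}}\,d\xi>0 .
$$
This contradiction ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}\,(III)]
\textbf{First step: existence.} Let $u_n$ be given by Lemma \ref{approx} with $\sigma=-1$. Then $u_n\ge-x_+^s$, and $u_n\le0$ by the maximum principle. Since $p(1-s)>s$, there is $\gamma\in(0,s)$ with $\gamma-2s\ge p(s-1)$. Put
$$\bar u=-x_+^s+Bx_+^\gamma,\qquad B=\max\{1,1/\Lambda(\gamma)\}.$$
Suppose that $u_n-\bar u$ has a positive maximum, necessarily at some $x\in(0,n)$. Then $\bar u(x)<0$, which implies $x>1$ and $|\bar u'(x)|\le x^{s-1}$. We reach the contradiction
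$$x^{\gamma-2s}\le L\bar u(x)<Lu_n(x)\le x^{p(s-1)}\le x^{\gamma-2s}.$$
So $-x_+^s\le u_n\le\min\{0,\bar u\}$. By \eqref{b1} and Theorem \ref{int}, a subsequence converges to a solution $V$ with the same bounds. In particular $V/x^s\to-1$ at infinity.

\textbf{Second step: classification.} We have $A(V_\lambda)=\lambda^{s-\beta}$. Let $u\in\mathcal S$. If $A(u)=0$, then $u=0$ by \eqref{Abound}. If $A(u)=\lambda^{s-\beta}$ for some $\lambda>0$, Proposition \ref{comp} gives $V_{\lambda'}\le u\le V_{\lambda''}$ whenever $\lambda'<\lambda<\lambda''$. So $u=V_\lambda$.

As $\lambda\downarrow0$, the functions $V_\lambda$ decrease to a nonzero solution that is invariant under scaling, hence to $U^*$. Thus $V/U^*\to1$ at the origin. Finally, if $A(u)=\infty$, then $u\le V_\lambda$ for all $\lambda$, and so $u\le U^*$. By Proposition \ref{sharp}, $u=U^*$.
\end{proof}

\section{Applications to bounded domains}

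\begin{proof}[Proof of Theorem \ref{dom}]
\textbf{First step.} We show that
\begin{equation}\label{dbound}
|u|\le C\delta^\beta,\qquad|\nabla u|\le C\delta^{\beta-1},\qquad C=C(M,\Omega,s,p).
\end{equation}
Suppose that $|u|\le A\delta^\gamma$ in $\Omega$ for some $\gamma\in[0,\beta]$. Then \eqref{b2}, with $R=\delta(x)$, gives $|\nabla u|^p\le C(1+A)\delta^{\gamma-2s}$, with $C$ independent of $\gamma$. Integrating along the segment to a nearest boundary point,
$$
|u|\le C(1+A)^{1/p}\,\delta^{\gamma'},\qquad\gamma'=1+\frac{\gamma-2s}p\ge1-\frac{2s}p>0 .
$$
We iterate, starting from $\gamma=0$ and $A=M$. The exponents increase to $\beta$ and the constants remain bounded. This proves \eqref{dbound}.

\textbf{Second step.} Take solutions $u_j$ with data $f_j$ as in the statement, and points $x_j\in\Omega$ with $d_j=\delta(x_j)\to0$. Let $y_j\in\partial\Omega$ be nearest to $x_j$. After an orthogonal change of coordinates we have $x_j=y_j+d_je_N$. Put
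$$w_j(x)=d_j^{-\beta}u_j(y_j+d_jx).$$
The rescaled domains converge to $\Hs$, and the rescaled data tend to zero in $C^1$. By \eqref{dbound} and Theorem \ref{int}, a subsequence of $w_j$ converges in $C^2_{loc}(\Hs)\cap\Ls$ to a solution $w$ of \eqref{P}.

By Theorem \ref{sym}, $\nabla w(e_N)$ is vertical. By Proposition \ref{sharp}, $-\kappa^-\le w(e_N)\le\kappa^+$. If $p\le\frac s{1-s}$, the results of Section \ref{s5} also give $0\le\partial_Nw(e_N)\le\beta\kappa$. Since the sequences were arbitrary, statement (1) follows.

\textbf{Third step.} Assume the hypotheses of (2). If $u$ had a nonnegative maximum at a point of $\Omega$, then $Lu=f\le0$ there. This would force $u\equiv0$ and $f\equiv0$. Hence $u<0$ in $\Omega$.

Applying the same rescaling to $\delta^\beta$, we find that $\delta^{2s-\beta}L(\delta^\beta)\to\Lambda(\beta)<0$ uniformly as $\delta\to0$. So there is $\delta_1>0$ such that, for all small $\theta>0$, the function $\psi=-\theta\delta^\beta$ satisfies $L\psi\ge|\nabla\psi|^p$ in $\{0<\delta<\delta_1\}$. Choose $\theta$ so small that $u\le\psi$ in $\{\delta\ge\delta_1\}$. At a positive maximum of $u-\psi$ we would have $0<L(u-\psi)\le f\le0$. Thus $u\le\psi$ everywhere.

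Every limit $w$ of rescalings of $u$ therefore satisfies $w\le-\theta x_N^\beta$ in $\Hs$. As $\beta>s$, this excludes $0$ and all the functions $V_\lambda$. By Theorem \ref{class}\,(III), $w=U^*$, which proves (2).
\end{proof}

\end{document}
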